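# A short proof of the convergence theorem for penalty dual decomposition, with its exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Shi and Hong on penalty dual decomposition (PDD) says that every limit point satisfying Robinson's condition is a KKT point. We give a one-page argument that passes to the limit in a single inequality between function values. It needs no subdifferential calculus and no outside result on multipliers.

We also show that the feasibility assertion of the printed theorem is false without a further hypothesis. For given tolerance sequences, the theorem is true if and only if the feasibility tolerances are summable, as they are under the rule Shi and Hong recommend. Our proof covers this whole range. For arbitrary tolerances it covers every convergent run and every feasible limit point.

## 1. Setting and results

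We follow Shi and Hong [1]. All numbering and quotations refer to the arXiv version.

**The problem.** Write $z=(x,y)$ and $y=(y_j)_j\in\mathbb R^M$, and let $C=X\times\mathbb R^M$ with $X$ closed and convex. Consider

$$
\min_{z\in C}\ f(z)+\sum_j\phi_j(s_j(y_j))\qquad\text{subject to}\qquad h(z)=0,\quad g(x)\le 0 .
$$

The maps $f$, $h$, $g$ are $C^1$, with values in $\mathbb R$, $\mathbb R^p$, $\mathbb R^q$. Each $s_j$ is a real-valued convex function, and each $\phi_j$ is $C^1$ and nondecreasing. In [1], $X$ and $g$ also split into blocks, which we do not need. Let $J(z)$ be the Jacobian of $(h,g)$ with respect to $z$. Subscripts $x$ and $y_j$ denote blocks of a vector.

**The method.** Step $k\ge1$ has a multiplier $\lambda_k$, a penalty parameter $\rho_k>0$, and tolerances $\epsilon_k,\eta_k$. An inner solver approximately minimizes the augmented Lagrangian, which is the objective plus $\langle\lambda_k,h\rangle+\|h\|^2/(2\rho_k)$. It returns $z^k\in C$ and $\nu^k$ such that

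$$
g(x^k)\le0,\qquad \nu^k\ge0,\qquad \langle\nu^k,g(x^k)\rangle=0, \tag{1}
$$

$$
\max(\|e^k\|_\infty,\|\Delta^k\|_\infty)\le\epsilon_k. \tag{2}
$$

To define the residuals, put

$$
\mu^k=\lambda_k+h(z^k)/\rho_k,\qquad m^k=(\mu^k,\nu^k),\qquad G^k=\nabla f(z^k)+J(z^k)^Tm^k .
$$

Then, as in [1, (16)–(17)],

$$
\begin{aligned}
x^k+e^k&=\operatorname*{argmin}_{v\in X}\ \tfrac12\|v-x^k+G^k_x\|^2,\\
y_j^k-\Delta_j^k&=\operatorname*{argmin}_{v}\ \Big\{\phi_j'(s_j(y_j^k))\,s_j(v)+\langle G^k_{y_j},v\rangle+\tfrac12\|v-y_j^k\|^2\Big\}.
\end{aligned}\tag{3}
$$

The parameters are updated as follows.

- If $\|h(z^k)\|_\infty\le\eta_k$, the step is *accepted*: $\lambda_{k+1}=\mu^k$ and $\rho_{k+1}=\rho_k$.
- Otherwise it is *rejected*: $\lambda_{k+1}=\lambda_k$ and $0<\rho_{k+1}<\rho_k$.

Any inner solver meeting these requirements is allowed [1, §V-C].

**Regular points.** Let $z\in C$ satisfy $g(x)\le 0$, and let $T_C(z)$ be the closed cone generated by $C-z$. Call $z$ *regular* if it satisfies Robinson's condition: every vector of $\mathbb R^p\times\mathbb R^q$ has the form

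$$
J(z)d-(0,v),\qquad d\in T_C(z),\qquad v_\ell\le0\ \text{ whenever } g_\ell(x)=0. \tag{4}
$$

As in [1, Remark 3.1], this does not presuppose $h(z)=0$.

**KKT points.** Call $z\in C$ *stationary* if there is $m=(\mu,\nu)$ such that, with $G=\nabla f(z)+J(z)^Tm$,

$$
g(x)\le0,\qquad\nu\ge0,\qquad\langle\nu,g(x)\rangle=0, \tag{5}
$$

$$
\langle G_x,x'-x\rangle\ge0\quad\text{for all }x'\in X,\qquad -G_{y_j}\in\bar\partial(\phi_j\circ s_j)(y_j)\quad\text{for all }j. \tag{6}
$$

Here $\bar\partial$ is Clarke's subdifferential. By definition, $\xi\in\bar\partial\psi(y)$ means that for every $d$,

$$
\langle\xi,d\rangle\le\psi^\circ(y;d):=\limsup_{y'\to y,\ t\downarrow0}\frac{\psi(y'+td)-\psi(y')}{t}.
$$

A *KKT point* is a stationary point with $h(z)=0$. This is system (5) of [1].

Theorem 3.1 of [1] is the following assertion.

> **(SH)** If $\epsilon_k,\eta_k,\rho_k\to0$, then every regular limit point of $(z^k)$ is a KKT point.

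We prove two theorems.

**Theorem 1.** *Suppose $\epsilon_k,\eta_k,\rho_k\to0$. Let $z^k\to z^*$ along an infinite index set $K$, and let $z^*$ be regular.*

*(a) The sequence $(m^k)_{k\in K}$ is bounded, $z^*$ is stationary, and*

$$
h(z^*)=-\lim_{k\in K}\rho_k\lambda_k .
$$

*Thus $z^*$ is a KKT point if and only if this limit is zero.*

*(b) The point $z^*$ is a KKT point under either of these conditions:*

- *(i) $\sum_k\eta_k<\infty$;*
- *(ii) the accepted iterates are bounded and their limit points are regular.*

**Theorem 2.** *Let $\eta_k>0$ satisfy $\eta_k\to0$ and $\sum_k\eta_k=\infty$. There is a feasible one-variable problem and a bounded run of PDD, with zero residuals and $\rho_k\to0$, that has a regular but infeasible limit point.*

**Corollary.** *Fix positive sequences $\epsilon_k,\eta_k\to0$. Then (SH) holds for all problems and all runs with these tolerances if and only if $\sum_k\eta_k<\infty$.*

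So (SH) cannot be proved exactly as printed. Theorem 1(a) proves every KKT condition except $h(z^*)=0$ under the printed hypotheses. Theorem 1 gives the full conclusion in each of the following cases.

- **The recommended tolerances.** The rule $\eta_k=\tau\min(\eta_{k-1},\|h(z^{k-1})\|_\infty)$, $0<\tau<1$, of [1, §V-B] satisfies (i).
- **Convergent runs.** If $z^k\to z^*$, then (ii) holds. This is the case that the argument in [1] treats.
- **Bounded runs on problems whose feasible points are regular.** Limit points of accepted iterates are feasible because $\eta_k\to0$, so (ii) holds.
- **Feasible limit points, or bounded $(\lambda_k)$.** These follow from (a).

## 2. Proof of Theorem 1

Beyond calculus and compactness, we use only that a real-valued convex function on Euclidean space is continuous and has finite one-sided directional derivatives.

Define the jointly continuous function

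$$
Q(u,z)=\langle\nabla f(z),u\rangle+\sum_j\phi_j'(s_j(y_j))\,s_j(u_{y_j})+\tfrac12\|u-z\|^2 .
$$

Definition (3) says, block by block, that $u^k=(x^k+e^k,\,y^k-\Delta^k)$ minimizes $Q(u,z^k)+\langle m^k,J(z^k)u\rangle$ over $u\in C$. That is,

$$
Q(u,z^k)-Q(u^k,z^k)+\langle m^k,J(z^k)(u-u^k)\rangle\ \ge\ 0\qquad\text{for all }u\in C. \tag{$\star$}
$$

By (2), $u^k\to z^*$ along $K$.

**Step 1: the multipliers are bounded along $K$.** Otherwise, along a subsequence, $\|m^k\|\to\infty$ and $m^k/\|m^k\|$ tends to a unit vector $m=(\mu,\nu)$. Divide $(\star)$ by $\|m^k\|$ and take the limit with $u$ fixed. This gives $\langle m,J(z^*)d\rangle\ge0$ for all $d\in C-z^*$, hence for all $d\in T_C(z^*)$.

By (1), $\nu\ge0$, and $\nu_\ell=0$ whenever $g_\ell(x^*)<0$. Write $-m$ in the form (4) and take the inner product with $m$:

$$
-1=\langle m,J(z^*)d\rangle-\langle\nu,v\rangle\ge0 .
$$

This is a contradiction.

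**Step 2: stationarity.** Pass to a subsequence of $K$ along which $m^k\to m$, and put $G=\nabla f(z^*)+J(z^*)^Tm$. The limit of (1) is (5).

Fix $d\in C-z^*$ and $t\in(0,1]$, and take the limit in $(\star)$ with $u=z^*+td$. Then divide by $t$ and let $t\downarrow0$:

$$
\langle G,d\rangle+\sum_j\phi_j'(s_j(y_j^*))\,s_j'(y_j^*;d_{y_j})\ \ge\ 0. \tag{7}
$$

By the one-variable chain rule, the $j$th summand is the right derivative at $0$ of $t\mapsto\phi_j(s_j(y_j^*+td_{y_j}))$. It is therefore at most $(\phi_j\circ s_j)^\circ(y_j^*;d_{y_j})$. Taking $d$ supported on the block $x$, or on a single block $y_j$, gives (6).

**Step 3: feasibility.** We have $h(z^k)=\rho_k\mu^k-\rho_k\lambda_k$, and $\rho_k\mu^k\to0$ along $K$ by Step 1. This completes (a). For (b), it suffices to show that $\rho_k\lambda_k\to0$.

Assume (i). Since $\|\lambda_{i+1}-\lambda_i\|_\infty\le\eta_i/\rho_i$ and $(\rho_i)$ is nonincreasing,

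$$
\rho_k\|\lambda_k\|_\infty\le\rho_k\|\lambda_n\|_\infty+\sum_{i\ge n}\eta_i\qquad(k\ge n).
$$

Let $k\to\infty$ and then $n\to\infty$.

Assume (ii). Each $\lambda_k$ equals $\lambda_1$ or $\mu^i$ for an accepted index $i$. If these $\mu^i$ were unbounded, there would be a subsequence with $\|\mu^i\|\to\infty$ and $z^i$ tending to a regular point. Step 1, applied at that point, excludes this. So $(\lambda_k)$ is bounded and $\rho_k\lambda_k\to0$. ∎

*Remark.* Steps 1 and 2 use neither the update rule nor $\rho_k\to0$. They therefore also settle runs with finitely many rejections, in which $\rho_k$ is eventually constant. In such runs $\|h(z^k)\|_\infty\le\eta_k$ for all large $k$, so every regular limit point is a KKT point.

## 3. Proof of Theorem 2

This section is not needed for Theorem 1. It shows that summability cannot be weakened.

Take $X=\mathbb R$ and $f=0$, with no variable $y$ and no inequality constraints. Let

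$$
h(x)=\begin{cases}-x^2,&x\le0,\\ x^2\,\big(2+\sin(2\pi\ln x)\big),&x>0.\end{cases}
$$

Since $h'(0)=0$ and $|h'(x)|\le13|x|$, the function $h$ is $C^1$. The feasible set is $\{0\}$, and $x$ is regular exactly when $h'(x)\ne0$.

We have $h'(e^{-1/2})=e^{-1/2}(4-2\pi)<0$ and $h'(1)=4+2\pi>0$. Hence $h$ has a local minimizer $a\in(e^{-1/2},1)$. Since $h(ex)=e^2h(x)$, every point $ae^n$ with $n\in\mathbb Z$ is a local minimizer, with value $e^{2n}h(a)>0$. Let $a_k$ be the largest of these points with $h(a_k)\le\eta_k$. Then

$$
h'(a_k)=0,\qquad e^{-2}\eta_k<h(a_k)\le\eta_k. \tag{8}
$$

Start with $\lambda_1=0$ and $\rho_1=1$, and divide $\rho_k$ by $4$ at each rejection. Put $w_k=\rho_k\lambda_k$ and $B=4\sup_k\eta_k$. Up to an additive constant, the augmented Lagrangian is $(h(x)+w_k)^2/(2\rho_k)$. The residual in (2) is the absolute value of its derivative, namely

$$
|h'(x^k)|\,|h(x^k)+w_k|/\rho_k .
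$$

Let the inner solver act as follows.

- If $w_k<B$, it returns $x^k=a_k$. By (8), the residual is zero and the step is accepted. Thus $w_{k+1}=w_k+h(a_k)$.
- If $w_k\ge B$, it returns $x^k=-\sqrt{w_k}$. Then $h(x^k)=-w_k$, so the residual is zero and the step is rejected. Thus $w_{k+1}=w_k/4$.

By induction, $0\le w_k<2B$. Since also $a_k\to0$, the run is bounded.

If there were only finitely many rejections, then (8) and $\sum\eta_k=\infty$ would force $w_k\to\infty$. So there are infinitely many, and $\rho_k\to0$. The rejected iterates have a limit point $x^*\in[-\sqrt{2B},-\sqrt B]$. There $h'(x^*)>0$ and $h(x^*)\le-B$, so $x^*$ is regular and infeasible. ∎

Two natural extra assumptions do not rescue (SH).

**Exact local minimization with descent.** In the example, every $x^k$ is a local minimizer of its subproblem, and every rejected iterate is a global minimizer. If $(\eta_k)$ is nonincreasing, then $x^k$ is also at least as good for subproblem $k$ as the warm start $x^{k-1}$. Only accepted steps $k$ need checking. If step $k-1$ was accepted, use $0<h(a_k)\le h(a_{k-1})$. If it was rejected, then $w_k\ge B/4\ge\eta_k$, so

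$$
|h(a_k)+w_k|\le2w_k<3w_k=|h(x^{k-1})+w_k| .
$$

**Robinson's condition at every point.** Take $X=\mathbb R^2$, $f=0$ and $h(x)=x_1\exp(x_2)$. The gradient of $h$ never vanishes, so every point is regular. Use the same scheme with $\eta_k=1/k$ and $B=4$, returning $(1,-\ln k)$ when $w_k<4$ and $(-w_k,0)$ otherwise.

Accepted steps add $1/k$ to $w_k$ and have residual at most $5/(k\rho_k)$. Rejected steps subtract at least $3$ and have residual zero. Since $w_k\ge0$, the number $r$ of rejections before step $k$ is at most $(1+\ln k)/3$. Hence $1/\rho_k=4^r\le2\sqrt k$, and (2) holds with $\epsilon_k=10/\sqrt k$.

As before, there are infinitely many rejections, $\rho_k\to0$, and the rejected iterates have a limit point with $h\le-4$. Thus boundedness cannot be dropped from condition (ii). The first example shows that regularity cannot be dropped from it either.

## 4. Previous work and what is new

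**The original proof.** The only earlier proof I know that addresses (SH) itself is the one in [1]. It assumes "without loss of generality" that the whole sequence converges, and later treats $(\lambda_k)$ as bounded because $(\mu^k)$ is. But $\lambda_k$ is the value of $\mu^i$ at the last accepted index $i<k$, and that index need not lie in the chosen subsequence. Theorem 2 exploits this gap.

That proof also bounds $\nu^k$ separately, by citing [9, Lemma 3.26]. The cited lemma concerns the multiplier set at one local minimizer of one problem, whereas the subproblems change with $k$. Step 1 bounds $\mu^k$ and $\nu^k$ together and needs no such lemma.

**The best related results.** These concern methods with different updates or stopping tests.

- Conn, Gould and Toint [2] analyze an accept/reject scheme for smooth problems, with tolerances chosen so that $\rho_k\lambda_k\to0$ when $\rho_k\to0$. The idea behind condition (i) is theirs.
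- Lu and Zhang [3] bound the multipliers of a penalty decomposition method by normalizing them and applying Robinson's condition. Step 1 uses this classical device.
- Safeguarded methods keep $\lambda_k$ bounded by construction. See Andreani, Birgin, Martínez and Schuverdt [4] for smooth problems. For nonsmooth objectives, see De Marchi, Jia, Kanzow and Mehlitz [5], and Kanzow and Krüger [6]. At feasible limit points these results allow weaker constraint qualifications than Robinson's.
- Birgin, De Marchi and Mehlitz [7] single out $\rho_k\lambda_k\to0$ as the property that matters, and enforce it by a growing safeguard. Birgin, Haeser, Maculan and Ramirez [8] give a general framework that includes non-safeguarded updates.

**The simplification.** The nonsmooth proofs in [1], [5] and [6] work with subgradients along the iterates. For example, the recent and direct proof in [6] uses the sum rule, robustness and local boundedness of the limiting subdifferential. Adapting it to PDD would also require converting (3) into a subgradient inclusion at a shifted point.

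Our proof takes the limit in function values first and differentiates once, at the limit point. Passing to the limit in a minimality inequality is familiar from the analysis of block descent methods; see [10] and the inner-solver analysis in [1, §IV]. Applied to the stopping test, it removes the nonsmooth calculus:

| Ingredient in [1] | Replacement here |
|---|---|
| Projection theorem, proximal optimality conditions and choice of subgradients, (19)–(26) | $(\star)$, the definition of a minimizer |
| Local boundedness of generalized gradients (Theorem 2.1) | Continuity of $Q$ |
| An outside lemma for $\nu^k$, then normalization of $\mu^k$ | One normalization |
| Passage to the limit in an argmin, (32) | The limit of $(\star)$ |
| Chain rule for Clarke subdifferentials | The one-variable chain rule |

**What is new.** To my knowledge, the new contributions are the proof of Theorem 1 from the single inequality $(\star)$, the counterexamples to (SH), and the exact criterion $\sum_k\eta_k<\infty$. None of the cited results is used in the proofs.
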